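\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\xx}{\mathbb{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\tp}{\widetilde{\mathbb{P}}}
\newcommand{\te}{\widetilde{\mathbb{E}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

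\begin{document}

\title[Sharp deviations for bifurcating autoregressive processes]{Optimal deviation inequalities and the range of moderate deviations in bifurcating autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Deviation inequalities, Moderate deviation principle, Bifurcating autoregressive process, Self-normalized martingale, Least squares estimation.}

\begin{abstract}
We study the least squares estimator of a mean-square stable bifurcating autoregressive process of order $p$ with sub-Gaussian noise, and prove a deviation inequality of optimal order. For Gaussian noise we find exactly the scales at which the usual moderate deviation principle holds. It holds at every scale if and only if the two autoregressive polynomials have no common root of modulus greater than $1/\sqrt2$. The positive result extends to every noise whose sub-Gaussian variance proxy is at most twice its covariance, and the constant $2$ is optimal.
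\end{abstract}

\maketitle

\begin{center}
\textit{AMS subject classifications: 60F10, 62F12, 60G42, 62M10.}
\end{center}

\section{Motivation and context}

A bifurcating autoregressive (BAR) process describes a trait measured along a binary tree. Individual $k$ has daughters $2k$ and $2k+1$, and in the first order model
\[
X_{2k}=a_0+a_1X_k+\vep_{2k},\qquad X_{2k+1}=b_0+b_1X_k+\vep_{2k+1}.
\]
Cowan and Staudte \cite{CS} proposed the symmetric version as a model for cell lineages. Guyon \cite{G} proved the consistency and asymptotic normality of the least squares estimator in the asymmetric version. Bercu, de Saporta and G\'egout-Petit \cite{BSG} treated every order $p$ by martingale methods.

\medskip
Deviation inequalities and a moderate deviation principle (MDP) for this estimator were obtained by Bitseki Penda, Djellout and Guillin \cite{BDG} when $p=1$ and the noise is Gaussian or bounded; see \cite{B} for missing data. Bitseki Penda and Djellout \cite{BD} handled every $p$ and more general noises, and to our knowledge their results are still the best available. Let $N\approx2^n$ be the sample size and $\beta<1$ the contraction coefficient of the model. The exponent in the deviation inequality of \cite{BD} is at best of order $N/n^2$, and it drops to $\beta^{-2n}/n^2$ when $\beta>1/\sqrt2$. Under the stronger of their two integrability assumptions, their MDP at speed $v_n^2$ requires
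\begin{equation}\label{old}
v_nn/\sqrt N\to0,\qquad v_nn^{3/2}/\sqrt N\to0\qquad\text{or}\qquad v_nn\beta^n\to0,
\end{equation}
according as $\beta$ is smaller than, equal to or larger than $1/\sqrt2$.

\medskip
For additive functionals of the process the three regimes really exist, as shown by Bitseki Penda and Delmas \cite{BDe}; see also \cite{BEG,BG}. They enter \cite{BD} through the superexponential convergence of the design matrix. However, a design matrix which is too large should not hurt an estimator. One may therefore ask whether the MDP holds in the whole range $1\ll v_n\ll\sqrt N$, for every stable parameter. Our aims are the following.
\begin{itemize}
\item We prove a deviation inequality with the optimal exponent $N\delta^2$. It has a single regime and needs only stability in mean square.
\item We answer the question above. For Gaussian noise the answer is yes, unless the two autoregressive polynomials share a root of modulus greater than $1/\sqrt2$. In that case we find the exact scale at which the MDP breaks down. We also determine how far from Gaussian the noise may be, in terms of its variance proxy.
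\item We prove the MDP, at every scale, for the residual estimators of the variance and covariance of the noise. This problem was raised in \cite{BD}.
\end{itemize}

For the first point we adapt to the tree a scheme which is standard for linear time series \cite{LW,SMTJR,Z}. It combines a lower bound on the design matrix with an inequality for self-normalized martingales \cite{PLS,APS,BT}. The main new ingredient, needed for the second point, is a deterministic inequality (Lemma \ref{rigid}). It says that remote ancestors cannot move the mean of the last generations without creating a much larger dispersion, except through a large common root.

\medskip
Section 2 contains the model and the hypotheses, and Section 3 the results. Section 4 gives lower bounds for the design matrix. The main results are proved in Section 5.

\section{Notations and hypotheses}

Fix $p\ge1$. The initial states are $X_1,\dots,X_{2^p-1}$, and for $k\ge2^{p-1}$
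\begin{equation}\label{bar}
X_{2k}=a_0+\sum_{i=1}^pa_iX_{[k/2^{i-1}]}+\vep_{2k},\qquad
X_{2k+1}=b_0+\sum_{i=1}^pb_iX_{[k/2^{i-1}]}+\vep_{2k+1}.
\end{equation}
Put $\xx_k=(X_k,X_{[k/2]},\dots,X_{[k/2^{p-1}]})^t$, $Y_k=(1,\xx_k^t)^t$ and $V_k=(\vep_{2k},\vep_{2k+1})^t$. Let $A=A_0$ and $B=A_1$ be the companion matrices with first rows $(a_1,\dots,a_p)$ and $(b_1,\dots,b_p)$, and let $e_1=(1,0,\dots,0)^t\in\rr^p$. Then
\begin{equation}\label{rec}
\xx_{2k}=A\xx_k+(a_0+\vep_{2k})e_1,\qquad \xx_{2k+1}=B\xx_k+(b_0+\vep_{2k+1})e_1.
\end{equation}
We write $\Ab=(A+B)/2$ and $(A-B)/2=e_1d^t$. The vectors $\Ab^je_1$, $0\le j<p$, form a basis of $\rr^p$. For a word $w=i_1\cdots i_m$ in $\{0,1\}$, let $kw$ be the corresponding descendant of $k$ and $A_w=A_{i_m}\cdots A_{i_1}$. The Euclidean norm is written $|\cdot|$ for vectors and $\|\cdot\|$ for matrices. When needed, $u\in\rr^p$ is identified with $(0,u^t)^t\in\rr^{p+1}$.

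The $r$-th generation is $\g_r=\{2^r,\dots,2^{r+1}-1\}$, and $\av{f}_r=2^{-r}\sum_{k\in\g_r}f_k$. For $n\ge p$ let
\[
\ii_n=\g_{p-1}\cup\dots\cup\g_{n-1},\qquad N=|\ii_n|=2^n-2^{p-1},
\]
\[
S_n=\sum_{k\in\ii_n}Y_kY_k^t,\qquad M_n=\sum_{k\in\ii_n}Y_kV_k^t .
\]
Let $\theta$ be the $(p+1)\times2$ matrix with columns $(a_0,\dots,a_p)^t$ and $(b_0,\dots,b_p)^t$. Its least squares estimator is $\hat\theta_n=S_n^{-1}\sum_{k\in\ii_n}Y_k(X_{2k},X_{2k+1})$, with the pseudo-inverse if $S_n$ is singular. In all cases
\begin{equation}\label{normal}
S_n(\hat\theta_n-\theta)=M_n .
\end{equation}
With the residuals $(\hat\vep_{2k},\hat\vep_{2k+1})=(X_{2k},X_{2k+1})-Y_k^t\hat\theta_n$, we set
\[
\hat\sigma_n^2=\frac1{2N}\sum_{k\in\ii_n}(\hat\vep_{2k}^2+\hat\vep_{2k+1}^2),\qquad
\hat\rho_n=\frac1N\sum_{k\in\ii_n}\hat\vep_{2k}\hat\vep_{2k+1}.
\]

Let $\GG_k=\sigma(X_l,\ l\le2k+1)$, and let $\Gamma=\left(\begin{smallmatrix}\sigma^2&\rho\\ \rho&\sigma^2\end{smallmatrix}\right)$ with $|\rho|<\sigma^2$. Define
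\[
\alpha_j^2=2^{-j}\sum_{|w|=j}\|A_w\|^2,\qquad \alpha=\lim_j\alpha_j^{1/j}=\inf_{j\ge1}\alpha_j^{1/j},\qquad \omega_n=\sum_{j=0}^n2^{j/2}\alpha_j .
\]
Thus $\alpha^2$ is the spectral radius of $Q\mapsto\frac12(AQA^t+BQB^t)$. For $p=1$, $\alpha^2=(a_1^2+b_1^2)/2$. Unless the contrary is stated, we assume the following.
\begin{enumerate}
\item[\bf(S)] $\alpha<1$.
\item[\bf(X2)] $\ee\exp(\tau\sum_{k<2^p}X_k^2)<\infty$ for some $\tau>0$.
\item[\bf(N)] There is $\phi\ge1$ such that, for all $k\ge2^{p-1}$ and $\lambda\in\rr^2$, almost surely,
\[
\ee[V_k|\GG_{k-1}]=0,\qquad \ee[V_kV_k^t|\GG_{k-1}]=\Gamma,\qquad
\ee[e^{\lambda^tV_k}|\GG_{k-1}]\le e^{\phi\lambda^t\Gamma\lambda/2}.
\]
\end{enumerate}
The noise is called i.i.d.\ if the $V_k$ are i.i.d.\ and independent of the initial states. It is called Gaussian if moreover their law is $\mathcal N(0,\Gamma)$.

\begin{rem}
These hypotheses cover both cases of \cite{BD}, where the sister pairs are independent, or conditionally independent within a generation. That paper assumes $\beta=\max(\|A\|,\|B\|)<1$. A companion matrix has Euclidean norm at least $1$ when $p\ge2$, so we read this condition with an arbitrary operator norm. It then gives $\alpha_j\le C\beta^j$. Hypothesis {\bf(S)} is weaker, and allows one of $A,B$ to be explosive. One can take $\phi=1$ for Gaussian noise, and for independent Rademacher or centered uniform variables $\vep_k$.
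\end{rem}

Let $G$ be the monic greatest common divisor of
\[
P_A(z)=z^p-\sum_{i=1}^pa_iz^{p-i}\qquad\text{and}\qquad P_B(z)=z^p-\sum_{i=1}^pb_iz^{p-i}.
\]
Let $\kappa$ be the largest modulus of a root of $G$, with $\kappa=0$ if $G=1$. Let $\nu$ be the largest multiplicity in $G$ of a root of modulus $\kappa$. We put
\[
\chi_n=1\quad\text{if }\kappa\le1/\sqrt2,\qquad \chi_n=(\sqrt2\kappa)^nn^{\nu-1}\quad\text{if }\kappa>1/\sqrt2 .
\]

Write \eqref{rec} as $Y_{2k+i}=\mathbf A_iY_k+\vep_{2k+i}e_1$, and let $\mathbf T(Q)=\frac12\sum_i\mathbf A_iQ\mathbf A_i^t$. The map $\mathbf T$ preserves the upper left entry. On symmetric matrices where this entry is zero, it is block triangular, with diagonal blocks $\Ab$ and $Q\mapsto\frac12(AQA^t+BQB^t)$. Since $\|\Ab^j\|\le\alpha_j$, its spectral radius on these matrices is less than $1$. Hence there is a unique symmetric matrix
\[
L=\begin{pmatrix}1&\Xi^t\\ \Xi&\Lambda\end{pmatrix}\qquad\text{with}\qquad L=\mathbf T(L)+\sigma^2e_1e_1^t,
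\]
and $\ee S_n/N\to L$. This is the matrix $L$ of \cite{BSG,BD}. It is positive definite, for instance by Proposition \ref{design}, and $\Xi=\Ab\,\Xi+\frac12(a_0+b_0)e_1$. We set $\Yb=(1,\Xi^t)^t$ and $\Lambda_0=\Lambda-\Xi\Xi^t$.

For a $(p+1)\times2$ matrix $x$, let $x_*$ consist of its last $p$ rows, which correspond to the slopes. With $|y|_\Gamma^2=y^t\Gamma^{-1}y$, define
\[
I_*(x_*)=\tfrac12\Tr(\Gamma^{-1}x_*^t\Lambda_0x_*),\qquad
I(x)=\tfrac12\Tr(\Gamma^{-1}x^tLx)=\tfrac12|x^t\Yb|_\Gamma^2+I_*(x_*).
\]
Here $I$ is the rate function of \cite{BD}. A \emph{scale} is a positive sequence $v=v_n\to\infty$ such that $t=t_n=v_n/\sqrt N\to0$. We write
\[
\hat x_n=\frac{\sqrt N}{v_n}(\hat\theta_n-\theta).
\]
By an MDP we mean a large deviation principle with speed $v_n^2$, in the sense of \cite{DZ}.

\section{Main results}

We begin with the deviation inequality.

\begin{thm}\label{dev}
There are $c_1,c_2>0$ such that, for all $n\ge p$ and $\delta>0$,
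\[
\pp\Big(\|\hat\theta_n-\theta\|+|\hat\sigma_n^2-\sigma^2|+|\hat\rho_n-\rho|>\delta\Big)\le c_1\exp\big(-c_2N\min(\delta,1)^2\big).
\]
\end{thm}

Next comes the MDP for $\hat\theta_n$.

\begin{thm}\label{mdp}
At every scale, $(\hat x_n)$ satisfies the lower bound of the MDP with rate function $I$. It satisfies the full MDP with rate function $I$ in each of the following cases:
\begin{enumerate}
\item[\bf(i)] $\phi\le2$, and either $\kappa\le1/\sqrt2$ or $v_n\kappa^nn^{\nu-1}\to0$;
\item[\bf(ii)] $v_n\omega_n/\sqrt N\to0$, which is true of every scale if $\alpha<1/\sqrt2$;
\item[\bf(iii)] the noise and the initial states are uniformly bounded, and $\max_{|w|=m}\|A_w\|\to0$ as $m\to\infty$.
\end{enumerate}
Moreover, if $\phi\le2$, the slopes $((\hat x_n)_*)$ satisfy the MDP with rate function $I_*$ at every scale, whatever $\kappa$ is.
\end{thm}

\begin{rem}
The lower bound shows that the order $N\delta^2$ in Theorem \ref{dev} is optimal for $N^{-1/2}\ll\delta\ll1$. Case {\bf(ii)} alone contains the MDP of \cite{BD}. It replaces the three conditions \eqref{old} by no condition, $v_nn/\sqrt N\to0$ and $v_n\beta^n\to0$ respectively.
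\end{rem}

The restrictions in case {\bf(i)} cannot be removed.

\begin{thm}\label{sharp}\
\begin{enumerate}
\item[\bf(i)] For Gaussian noise, $(\hat x_n)$ satisfies the MDP with rate function $I$ if and only if $\kappa\le1/\sqrt2$ or $v_n\kappa^nn^{\nu-1}\to0$.
\item[\bf(ii)] Suppose that $\alpha>1/\sqrt2$, or that $p=1$ and $\alpha=1/\sqrt2$. For every $\phi>2$ there is an i.i.d.\ noise satisfying {\bf(N)} for which both MDPs of Theorem \ref{mdp} fail at the scale $v_n=\sqrt{N/n}$.
\item[\bf(iii)] Instead of {\bf(N)}, suppose that the noise is i.i.d., centered, with covariance $\Gamma$, and that $\ee\exp(\tau|V_k|^2)=\infty$ for all $\tau>0$. Then there are a scale and $c>0$ with $\limsup v_n^{-2}\log\pp(\|\hat x_n\|\ge c)=0$. Hence the MDP fails at this scale, and so does the conclusion of Theorem \ref{dev}.
\end{enumerate}
\end{thm}

For $p=1$ and Gaussian noise, the only exceptional parameters are thus $a_1=b_1=a$ with $a^2>1/2$, and the threshold is $|a|^{-n}$. Beyond it, another rate function appears.

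\begin{thm}\label{beyond}
Let $p=1$, $a_1=b_1=a$ with $1/2<a^2<1$, and let the noise be Gaussian. If $v_n|a|^n\to\infty$, then $(\hat x_n)$ satisfies the MDP with rate function
\[
I^\sharp(x)=I(x)-\frac{2a^2-1}{2(2a-1)^2}\,\Psi(x),\qquad
\Psi(x)=\begin{cases}(x_*\Gamma^{-1}x^t\Yb)^2/|x_*^t|_\Gamma^2&\text{if }x_*\ne0,\\ |x^t\Yb|_\Gamma^2&\text{if }x_*=0.\end{cases}
\]
\end{thm}

\begin{rem}
We do not identify the rate function at the threshold itself, nor beyond it when $p\ge2$. For a given noise with $\phi>2$, conditions {\bf(ii)} and {\bf(iii)} of Theorem \ref{mdp} are only claimed to be sufficient.
\end{rem}

Finally we consider the parameters of the noise.

\begin{thm}\label{noise}
Suppose that the conditional variances of $(\vep_{2k}^2+\vep_{2k+1}^2)/2$ and $\vep_{2k}\vep_{2k+1}$ given $\GG_{k-1}$ are positive constants $s_1^2$ and $s_2^2$. Then, at every scale, $\sqrt N(\hat\sigma_n^2-\sigma^2)/v_n$ and $\sqrt N(\hat\rho_n-\rho)/v_n$ satisfy the MDP with rate functions $x^2/(2s_1^2)$ and $x^2/(2s_2^2)$.
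\end{thm}

\begin{rem}
In \cite{BD} these MDPs are proved for the empirical moments of the unobserved noise, and only superexponential consistency is obtained for the estimators. As in the proof given there, we compute all residuals with the final estimator $\hat\theta_n$. We make no claim for the sequential residuals of \cite{BSG}.
\end{rem}

Since $S_n/N$ need not converge superexponentially, we cannot use the general MDP for martingales. The proof has three steps instead:
\begin{itemize}
\item a lower bound $S_n\ge c_0N\,\mathrm{Id}$ at speed $N$, which gives Theorems \ref{dev} and \ref{noise};
\item a lower bound for $S_n$ with the sharp constant, which gives the upper bound of the MDP through an exponential martingale;
\item a change of measure, which gives the lower bound and the counterexamples.
\end{itemize}

\section{Lower bounds for the quadratic variation of the martingale}

The quadratic variation of $(M_n)$ is $\Gamma\otimes S_n$, so we study $S=S_n$; we also write $M=M_n$. The constants $c,C>0$ may depend on the model and on auxiliary parameters which have been fixed, but never on $n$, which is taken large. An event is \emph{overwhelming} if its complement has probability at most $Ce^{-cN}$.

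\subsection{Exponential inequalities}
Let $\vep=(\vep_k)_{2^p\le k<2^{n+1}}$.

\begin{lem}\label{basic}
Fix $K,\eta>0$.
\begin{enumerate}
\item[(a)] If $H_k\in\rr^2$ is $\GG_{k-1}$-measurable and $u,b>0$, then
\[
\pp\Big(\big|\textstyle\sum_{\ii_n}H_k^tV_k\big|\ge u,\ \sum_{\ii_n}|H_k|^2\le b\Big)\le2e^{-cu^2/b}.
\]
\item[(b)] For every deterministic matrix $\mathsf B$ and $u>0$, $\pp\big(|\mathsf B\vep|^2>C(\|\mathsf B\|^2+\|\mathsf B\|_{\rm op}^2u)\big)\le e^{-u}$.
\item[(c)] For $R$ large, the event $\sum_k\vep_k^2\mathbf 1_{\{|\vep_k|>R\}}\le\eta N$ is overwhelming.
\item[(d)] Let $\Theta=\sum\gamma_k\vep_k+\sum\gamma_{kl}\vep_k\vep_l$, with deterministic coefficients such that $|\gamma_k|+\sum_l(|\gamma_{kl}|+|\gamma_{lk}|)\le K$ for all $k$. Then $|\Theta-\ee\Theta|\le\eta N$ is overwhelming.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the supermartingale $\exp\sum(\lambda H_k^tV_k-\phi\lambda^2H_k^t\Gamma H_k/2)$.

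For (b) we follow \cite{HKZ}. Successive conditioning gives $\ee e^{\lambda^t\vep}\le e^{\phi'|\lambda|^2/2}$ with $\phi'=2\phi\sigma^2$. Let $\xi$ be an independent standard Gaussian vector and $s=1/(2\phi'\|\mathsf B\|_{\rm op}^2)$. Then
\[
\ee e^{s|\mathsf B\vep|^2/2}=\ee e^{\sqrt s\,\xi^t\mathsf B\vep}\le\det(\mathrm{Id}-s\phi'\mathsf B\mathsf B^t)^{-1/2}\le e^{s\phi'\|\mathsf B\|^2},
\]
and Markov's inequality concludes.

By {\bf(N)}, $\ee[e^{2c|V_k|^2}|\GG_{k-1}]\le2$ for some $c>0$. Hence $\ee[\exp(c|V_k|^2\mathbf 1_{\{|V_k|>R\}})|\GG_{k-1}]$ tends to $1$ uniformly as $R\to\infty$, and Chernoff's inequality gives (c).

For (d), separate the products within a sister pair from the other terms:
\[
\Theta-\ee\Theta=\sum_k\big(q_k(V_k)-\ee[q_k(V_k)|\GG_{k-1}]\big)+\sum_kH_k^tV_k.
\]
The $q_k$ are quadratic forms with bounded coefficients, so Bernstein's inequality applies to the first sum. The $H_k$ are predictable and $\sum|H_k|^2\le C(N+|\vep|^2)$, so (a) and (b) apply to the second.
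\end{proof}

If $U_{2k+i}=A_iU_k+\eta_{2k+i}$, and $\eta_k=U_k$ on $\g_{p-1}$, Minkowski's inequality gives
\begin{equation}\label{mink}
\av{|U|^2}_r^{1/2}\le\sum_{j=0}^{r-p+1}\alpha_j\av{|\eta|^2}_{r-j}^{1/2}.
\end{equation}
We use two decompositions of the process. The first is $\xx_k=\xx_k^0+U_k$, where $\xx^0$ solves \eqref{rec} without noise and equals $\Xi$ on $\g_{p-1}$. Then $\av{\xx^0}_r=\Xi$, and $\av{|\xx^0|^2}_r\le C$ by \eqref{mink}. Moreover
\begin{equation}\label{lin}
U_{2k+i}=A_iU_k+\vep_{2k+i}e_1 .
\end{equation}
The second depends on an integer $m\ge0$. For $k\in\g_r$ write $k=lw$, with $l$ in generation $\max(r-m,p-1)$, and put
\[
F_k=A_w(\xx_l-\Xi),\qquad W_k=\xx_k-F_k .
\]
Thus $W_k$ is obtained by running \eqref{rec} along $w$ from the value $\Xi$. It is an affine function of at most $m$ noise variables, with coefficients depending only on $w$.

\begin{lem}\label{window}
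Let $\delta_m=\sum_{j\ge m}\alpha_j^2$, which tends to $0$.
\begin{enumerate}
\item[(a)] With $C$ independent of $m$, for all $u>0$,
\[
\pp\Big(\sum_{\ii_n}|F_k|^2>C(\delta_mN+\omega_n^2u)\Big)\le Ce^{-u},\qquad \pp\big(\Tr S>CN(1+u)\big)\le Ce^{-u}.
\]
\item[(b)] Fix $K,j,\eta$, and then $m$ large enough in terms of $\eta$. On an overwhelming event,
\[
|\av{W-\Xi}_{n-j}|\le\eta,\qquad \|\av{(W-\Xi)(W-\Xi)^t}_{n-j}-\Lambda_0\|\le\eta,
\]
and $\sum_{k\in\KK}(1+|W_k|^2)\le\eta N$ for every $\KK\subset\ii_n$ with $|\KK|\le KtN$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $(F_k)_{k\in\ii_n}$ is the sum of three terms. The first is $(A_w(\xx_l^0-\Xi))$, of squared norm at most $C\delta_mN$. The second is $\mathsf B\vep$, where $\|\mathsf B\|^2\le\delta_mN$, and $\|\mathsf B\|_{\rm op}\le\omega_n$ because propagation over $j$ generations has norm at most $2^{j/2}\alpha_j$. The third comes from the initial states and has squared norm at most $\omega_n^2\sum_{\g_{p-1}}|U_k|^2$. Lemma \ref{basic}(b) and {\bf(X2)} give the first bound in (a). The second is the case $m=0$, since $\omega_n^2\le CN$.

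For $r=n-j$ we have $\ee\av W_r=\Xi$. The expected second moment matrix of $(1,W^t)^t$ over $\g_r$ is $L+\mathbf T^m(\Yb\,\Yb^t-L)$, which tends to $L$ as $m\to\infty$. Lemma \ref{basic}(d) gives the first two claims of (b). By Lemma \ref{basic}(c), for $R$ large, $\sum_k|W_k|^2\mathbf 1_{\{|W_k|>R\}}\le\eta N/2$ is overwhelming. The last claim follows because $t\to0$.
\end{proof}

\begin{prop}\label{design}
There is $c_0>0$ such that $\Omega_n=\{S\ge c_0N\,\mathrm{Id}\}$ is overwhelming. Moreover, for all $u>0$,
\begin{equation}\label{self}
\pp\big(\Omega_n,\ \Tr(M^tS^{-1}M)>u\big)\le Ce^{-cu}.
\end{equation}
\end{prop}

\begin{proof}
We eliminate the past by the Cayley--Hamilton theorem, in the spirit of \cite{LW}. For $l\in\g_{n-1-p}$ and $i\le p$, let $\xx_{l,i}$, $Y_{l,i}$ and $\vep_{l,i}$ be the averages of $\xx_{lw}$, $Y_{lw}$ and $\vep_{lw}$ over $|w|=i$. Then
\[
\xx_{l,i}-\Xi=\Ab^i(\xx_l-\Xi)+\sum_{j=1}^i\vep_{l,j}\Ab^{i-j}e_1 .
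\]
Let $P(z)=\sum\pi_iz^i$ be the characteristic polynomial of $\Ab$, and $P_j(z)=\sum_{i\ge j}\pi_iz^{i-j}$. With $\zeta_l=(1,\vep_{l,1},\dots,\vep_{l,p})^t$, we get
\[
\sum_{i=0}^p\pi_iY_{l,i}=P(1)\Yb+\sum_{j=1}^p\vep_{l,j}P_j(\Ab)e_1=:\mathsf B\zeta_l .
\]
The matrix $\mathsf B$ is invertible, since $P(1)\ne0$ and $P_j$ is monic of degree $p-j$. By the Cauchy--Schwarz inequality, $S\ge c\,\mathsf B(\sum_l\zeta_l\zeta_l^t)\mathsf B^t$. Now $\ee\zeta_l\zeta_l^t$ is a fixed positive definite diagonal matrix, so Lemma \ref{basic}(d) proves the first claim.

For the second we use the method of mixtures \cite{PLS,APS}. If $M'$ is a column of $M$, then $\ee\exp(\lambda^tM'-\phi\sigma^2\lambda^tS\lambda/2)\le1$. Integrating over $\lambda\sim\mathcal N(0,(\phi\sigma^2N)^{-1}\mathrm{Id})$ gives
\[
\ee\big[\det(\mathrm{Id}+S/N)^{-1/2}e^{Z}\big]\le1,\qquad Z=\frac{M'^t(S+N\,\mathrm{Id})^{-1}M'}{2\phi\sigma^2}.
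\]
Hence $(\ee e^{Z/2})^2\le\ee\det(\mathrm{Id}+S/N)^{1/2}\le C$, by Lemma \ref{window}(a). On $\Omega_n$ we have $M'^tS^{-1}M'\le CZ$, and \eqref{self} follows.
\end{proof}

\subsection{The means of the last generations}
Let
\[
\EE=\{u\in\rr^p:\ d^t\Ab^ju=0\text{ for all }j\ge0\}.
\]
On $\EE$ the matrices $A$, $B$ and $\Ab$ coincide, and they leave $\EE$ invariant. A subspace which is invariant under $A$ and $B$ and is not contained in $\EE$ contains $e_1$, hence equals $\rr^p$.

Identify $u$ with the sequence of the last coordinates of $\Ab^ju$, $j\ge0$. Then $\Ab$ becomes the shift on the solutions of the linear recurrence with characteristic polynomial $(P_A+P_B)/2$. The space $\EE$ consists of the solutions which also satisfy the recurrence associated with $P_B-P_A$. Therefore $G$ is both the characteristic and the minimal polynomial of $\Ab$ on $\EE$.

The next lemma is deterministic. Let $\xi=((U_k)_{k\in\g_{p-1}},(\vep_k)_{2^p\le k<2^n})$ be an arbitrary vector, and define $U$ on $\ii_n$ by \eqref{lin}. Put $\mu_r=2^{r/2}\av U_r$ and, for $x\in\rr^p$, $\|x^tU\|^2=\sum_{k\in\ii_n}(x^tU_k)^2$.

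\begin{lem}\label{rigid}
Fix $j\ge1$ and $\eta>0$. There is $C$ such that, for $n\ge C$, $r=n-j$, all $\xi$ and all $x\in\rr^p$ with $|x|\le1$,
\begin{align}
|x|\dist(\mu_r,\EE)&\le\eta\|x^tU\|+C|\xi|,\label{r1}\\
|x^t\mu_r|&\le\eta\|x^tU\|+C\chi_n|\xi|.\label{r2}
\end{align}
\end{lem}

\begin{proof}
We have $|\mu_{p-1}|\le|\xi|$ and, in every generation,
\begin{equation}\label{mu}
|\mu_{i+1}-\sqrt2\,\Ab\mu_i|\le|\xi|.
\end{equation}

{\bf Step 1.} Suppose $A\ne B$, so that $\EE\ne\rr^p$. The map $Q\mapsto Q\circ A+Q\circ B$ preserves the cone of nonnegative quadratic forms vanishing on $\EE$. By the Perron--Frobenius theorem for cones, there are $Q\ne0$ in this cone and $s\ge0$ with
\begin{equation}\label{eig}
s^2Q(u)=Q(Au)+Q(Bu)=2Q(\Ab u)+2Q(e_1)(d^tu)^2 .
\end{equation}
The kernel of $Q$ is a proper subspace invariant under $A$ and $B$, so it equals $\EE$. Thus $Q(e_1)>0$ and $s>0$. Also $|u|_Q=Q(u)^{1/2}$ is equivalent to $\dist(u,\EE)$, and to $(\sum_{i<p}(d^t\Ab^iu)^2)^{1/2}$.

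Let $s'$ be the spectral radius of $\sqrt2\,\Ab$ on $\rr^p/\EE$. A complex eigenvector $u$ in this quotient has $d^tu\ne0$. The Hermitian extension of \eqref{eig} therefore gives the strict inequality
\[
s'<s .
\]
If $A=B$, we put $Q=0$. Then \eqref{r1} is trivial and we go to Step 3.

{\bf Step 2.} Let $z_i^2=\sum_{k\in\g_i}Q(U_k)$. By \eqref{eig} and the Cauchy--Schwarz inequality,
\begin{equation}\label{z}
|z_{i+1}-sz_i|\le C|\xi|,\qquad |\mu_i|_Q\le z_i .
\end{equation}
Each matrix $\Ab^ie_1d^t\Ab^{l}$ is a linear combination of the $A_w$ with $|w|=i+l+1$. Hence
\[
|x|^2Q(u)\le C\sum_{i,l<p}(x^t\Ab^ie_1)^2(d^t\Ab^lu)^2\le C\sum_{|w|<2p}(x^tA_wu)^2 .
\]
Take $u=U_k$ and sum over $k\in\g_{n-2p}$. The difference $U_{kw}-A_wU_k$ involves only the noise between $k$ and $kw$, so $|x|z_{n-2p}\le C(\|x^tU\|+|\xi|)$. By \eqref{z},
\begin{equation}\label{obs}
|x|z_r\le C(\|x^tU\|+|\xi|).
\end{equation}
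For fixed $m$, \eqref{mu} and \eqref{z} give
\[
|\mu_r|_Q\le\|(\sqrt2\,\Ab)^m\|_Q\,z_{r-m}+C_m|\xi|\le\|(\sqrt2\,\Ab)^m\|_Q\,s^{-m}z_r+C'_m|\xi|,
\]
where $\|\cdot\|_Q$ is the operator norm on $\rr^p/\EE$. Since $s'<s$, the coefficient of $z_r$ tends to $0$ as $m\to\infty$. Together with \eqref{obs}, this proves \eqref{r1}.

{\bf Step 3.} Let $y_i=x^t\mu_i$ for $p-1\le i<n$, and $y_i=0$ for $i<p-1$. Then $\sum y_i^2\le\|x^tU\|^2$. Let $q=\deg G$ and $g(z)=\prod(1-\sqrt2\lambda z)=\sum_{l\le q}g_lz^l$, the product being over the roots $\lambda$ of $G$ with multiplicity. Put $f_i=\sum_lg_ly_{i-l}$. By \eqref{mu}, $f_i=2^{q/2}x^tG(\Ab)\mu_{i-q}+O(|\xi|)$, where $\mu_i=0$ for $i<p-1$. As $G(\Ab)$ vanishes on $\EE$,
\begin{equation}\label{f}
|f_i|\le C\big(|x|\,|\mu_{i-q}|_Q+|\xi|\big).
\end{equation}

Suppose $\kappa\le1/\sqrt2$, and identify polynomials with their sequences of coefficients. A sequence in $\ell^2(\mathbb N)$ orthogonal to every $z^ig$ solves a linear recurrence whose characteristic roots have modulus at least $1$, so it is zero. Thus the multiples of $g$ are dense in $\ell^2(\mathbb N)$. Choose a polynomial $h$ with $\|1-hg\|_{\ell^2}\le\eta/2$, and write
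\[
y_r=\sum_l(1-hg)_l\,y_{r-l}+\sum_lh_lf_{r-l}.
\]
The first sum is at most $\frac\eta2\|x^tU\|$ in absolute value. The second has a fixed number of terms, which we bound by \eqref{f} and by \eqref{r1} with a smaller $\eta$. This proves \eqref{r2}.

{\bf Step 4.} Suppose $\tau=\sqrt2\kappa>1$. The Taylor coefficients of $1/g$ are $O(\gamma_l)$, where $\gamma_l=\tau^l(l+1)^{\nu-1}$, and $\sum_{l\le n}\gamma_l\le C\chi_n$. Inverting the definition of $f$ and using \eqref{f}, we get
\begin{equation}\label{inv}
|y_r|\le C\chi_n|\xi|+C|x|\sum_{l\le r}\gamma_l|\mu_{r-q-l}|_Q .
\end{equation}
If $Q=0$ we are done. If $s\le\tau$, choose $s''$ with $\max(1,s')<s''<\tau$. By \eqref{mu}, $|\mu_i|_Q\le C(s'')^i|\xi|$, so the sum in \eqref{inv} is at most $C\chi_n|\xi|$.

If $s>\tau$, we iterate \eqref{z} backwards. This gives $|\mu_{r-q-l}|_Q\le s^{-l}z_r+C|\xi|$, with $C$ independent of $l$. The terms $l\ge m$ of \eqref{inv} then contribute at most
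\[
C|x|z_r\sum_{l\ge m}\gamma_ls^{-l}+C\chi_n|\xi|.
\]
By \eqref{obs}, this is at most $\frac\eta2\|x^tU\|+C\chi_n|\xi|$ for $m$ large. The terms $l<m$ are bounded by \eqref{r1} with a smaller $\eta$.
\end{proof}

\begin{cor}\label{means}
Fix $K,j,\eta$, and let $r=n-j$. Uniformly in $y=(y_0,y_*^t)^t\in\rr^{p+1}$ with $|y|\le K$,
\begin{align}
\pp\big(y^tSy\le KN,\ |y_*|\dist(\av\xx_r-\Xi,\EE)>\eta\big)&\le Ce^{-cN},\label{m1}\\
\pp\big(y^tSy\le KN,\ |y^t(\av Y_r-\Yb)|>\eta\big)&\le Ce^{-cN/\chi_n^2}.\label{m2}
\end{align}
\end{cor}

\begin{proof}
We have $\av\xx_r-\Xi=2^{-r/2}\mu_r$, and $y^tSy\le KN$ implies $\|y_*^tU\|\le C\sqrt N$. By \eqref{r2}, the linear form $\xi\mapsto y_*^t\mu_r$ is dominated by a sum of two seminorms. By the Hahn--Banach theorem it is the sum of two deterministic linear forms, with
\[
|\ell_1(\xi)|\le\eta'\|y_*^tU\|,\qquad|\ell_2(\xi)|\le C\chi_n|\xi|.
\]
For $\eta'$ small, the event in \eqref{m2} forces $|\ell_2(\xi)|\ge c\sqrt N$. By Lemma \ref{basic}(a) and {\bf(X2)}, this has probability at most $Ce^{-cN/\chi_n^2}$. For \eqref{m1}, apply the same argument, with \eqref{r1}, to the coordinates of $|y_*|\mu_r$ along an orthonormal basis of $\EE^\perp$.
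\end{proof}

\subsection{The sharp lower bound}

\begin{prop}\label{lower}
Fix $K,J,\eta$. For each $y\in\rr^{p+1}$ with $|y|\le K$, the following holds on an overwhelming event, with constants uniform in $y$. If $y^tSy\le KN$, then for every $\KK\subset\ii_n$ with $|\KK|\le KtN$,
\[
\frac1N\sum_{k\in\ii_n\setminus\KK}(y^tY_k)^2\ge\sum_{j=1}^J2^{-j}\Big((y^t\av Y_{n-j})^2+y_*^t\Lambda_0y_*\Big)-\eta .
\]
\end{prop}

\begin{proof}
Since $2^{n-j}\ge2^{-j}N$, it suffices to treat one generation $r=n-j$. Let $\eta'\in(0,1)$, and take $m$ as in Lemma \ref{window}(b) for $\eta'$. We work on the event of that lemma and assume $y^tSy\le KN$. Write
\[
y^tY_k=y^t\Yb+z_k+\zeta_k,\qquad z_k=y_*^t(W_k-\Xi),\qquad\zeta_k=y_*^tF_k,
\]
and $b=y^t\av Y_r$. The quantities $|b|$, $\av{z^2}_r$ and $\av{\zeta^2}_r$ are bounded, independently of $\eta'$ and $m$.

We first show that $|\av{z\zeta}_r|\le\eta'$ outside an event of probability $Ce^{-cN}$. For $k=lw$, the number $\bar z_w=\ee z_k$ depends only on $w$. It satisfies $|\bar z_w|\le C_m|y_*|$ and $\sum_w\bar z_w=0$. The $\zeta_k$ are determined by the generations up to $r-m$, while $z_k-\bar z_w$ is linear in the later noise. Hence
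\[
\sum_{k\in\g_r}(z_k-\bar z_w)\zeta_k=\sum_iH_i^tV_i,
\]
with $H_i$ predictable and $\sum|H_i|^2\le C_m\sum\zeta_k^2$. Lemma \ref{basic}(a) controls this sum. The remaining part of $\av{z\zeta}_r$ is
\[
2^{-m}\sum_{|w|=m}\bar z_w\,y_*^t(A_w-\Ab^m)(\av\xx_{r-m}-\Xi).
\]
Since $A_w-\Ab^m$ vanishes on $\EE$, it is controlled by \eqref{m1}. This proves the claim.

Now $(y^tY_k)^2\ge T_k:=2(y^tY_k)(b+z_k)-(b+z_k)^2$, and
\[
\av T_r=b^2+\av{z^2}_r+2\av{z\zeta}_r+2(y^t\Yb-b)\av z_r\ge b^2+y_*^t\Lambda_0y_*-C\eta'.
\]
Finally, by the Cauchy--Schwarz inequality and Lemma \ref{window}(b),
\[
\sum_{k\in\KK\cap\g_r}T_k\le2(KN)^{1/2}\Big(\sum_{k\in\KK\cap\g_r}(b+z_k)^2\Big)^{1/2}\le C\sqrt{\eta'}N .
\]
The last two constants do not depend on $\eta'$, so it remains to take $\eta'$ small.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorems \ref{dev} and \ref{noise}}
On $\Omega_n$ we have
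\[
\|\hat\theta_n-\theta\|^2\le\frac{\Tr(M^tS^{-1}M)}{c_0N},\qquad
\sum_{\ii_n}\hat V_k\hat V_k^t=\sum_{\ii_n}V_kV_k^t-M^tS^{-1}M,
\]
where $\hat V_k=(\hat\vep_{2k},\hat\vep_{2k+1})^t$. Theorem \ref{dev} follows from Proposition \ref{design} and Bernstein's inequality for the martingale $\sum(V_kV_k^t-\Gamma)$. Small values of $n$ are absorbed in $c_1$.

Let $\zeta_k$ be $(\vep_{2k}^2+\vep_{2k+1}^2)/2-\sigma^2$ or $\vep_{2k}\vep_{2k+1}-\rho$, and let $s^2$ be its conditional variance. Uniformly in $k$, $\log\ee[e^{\lambda\zeta_k}|\GG_{k-1}]=s^2\lambda^2/2+O(|\lambda|^3)$ as $\lambda\to0$. By the G\"artner--Ellis theorem, $\sum_{\ii_n}\zeta_k/(tN)$ satisfies the MDP with rate function $x^2/(2s^2)$. By Proposition \ref{design}, the normalized estimator differs from it by more than $\eta$ with probability at most $Ce^{-cN}+Ce^{-c\eta tN}$. Since $tN=v^2/t\gg v^2$, the two sequences are exponentially equivalent. This proves Theorem \ref{noise}.\qed

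\subsection{Proof of Theorem \ref{mdp}: the upper bounds}\label{up}
Let $\psi_k(\lambda)=\log\ee[e^{\lambda^tV_k}|\GG_{k-1}]$. For $|\lambda|\le1$, {\bf(N)} bounds each moment of the tilted conditional law uniformly. Hence
\begin{equation}\label{psi}
\begin{gathered}
\psi_k(\lambda)=\tfrac12\lambda^t\Gamma\lambda+O(|\lambda|^3),\\
\nabla\psi_k(\lambda)=\Gamma\lambda+O(|\lambda|^2),\qquad\nabla^2\psi_k(\lambda)=\Gamma+O(|\lambda|).
\end{gathered}
\end{equation}
By Theorem \ref{dev}, $(\hat x_n)$ is exponentially tight. It therefore suffices to bound the probability that $\hat x_n$ lies in a small ball $\mathcal B$ around a given matrix $x$. Call an event \emph{negligible} if $v^{-2}$ times the logarithm of its probability tends to $-\infty$. Fix $K$ and $J$ large, and $\eta$ small.

\medskip
{\bf Step 1.} By Proposition \ref{design} and Lemma \ref{window}(a), outside an event of probability $Ce^{-cKv^2}$, with $c$ independent of $K$, we have
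\[
\Tr(\hat x_n^tS\hat x_n)\le KN,\qquad \Tr S\le Nv^3 .
\]
Take a deterministic $v^{-4}$-net of $\mathcal B$ with $O(v^{8(p+1)})$ points. If $\hat x_n\in\mathcal B$, let $x'$ be a nearest point of the net. Then $\Tr(x'^tSx')\le3KN$. So the set
\[
\KK=\{k\in\ii_n:\ |x'^tY_k|>t^{-1/2}\}
\]
has at most $3KtN$ elements.

For each point $x'$ of the net, put $\lambda_k=t\Gamma^{-1}x'^tY_k$ and $\LL(x')=\sum_{\ii_n}(\lambda_k^tV_k-\psi_k(\lambda_k))$. Since $\ee e^{\LL(x')}=1$, for every real $\ell$,
\begin{equation}\label{markov}
\pp\big(\max_{x'}\LL(x')\ge\ell v^2\big)\le e^{-(\ell+o(1))v^2}.
\end{equation}
At the nearest point, \eqref{normal} gives
\[
\sum_k\lambda_k^tV_k=t^2\Tr(\Gamma^{-1}x'^tS\hat x_n)\ge t^2\sum_k|x'^tY_k|_\Gamma^2-Cv .
\]
We bound $\psi_k(\lambda_k)$ by \eqref{psi} for $k\notin\KK$, where $|\lambda_k|\le C\sqrt t$, and by {\bf(N)} for $k\in\KK$. This yields
\[
\frac{\LL(x')}{v^2}\ge\frac1{2N}\sum_{k\notin\KK}|x'^tY_k|_\Gamma^2+\mathcal R-o(1),\qquad
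\mathcal R=\frac{2-\phi}{2N}\sum_{k\in\KK}|x'^tY_k|_\Gamma^2 .
\]
Apply Proposition \ref{lower}, with a larger $K$, to the two columns of $x'\Gamma^{-1/2}$, for all points of the net. The union of the exceptional events is negligible, and outside it
\begin{equation}\label{key}
\frac{\LL(x')}{v^2}\ge\frac12\sum_{j=1}^J2^{-j}|x'^t\av Y_{n-j}|_\Gamma^2+(1-2^{-J})I_*(x'_*)+\mathcal R-2\eta .
\end{equation}

{\bf Step 2.} We claim that in each of the three cases, outside a further negligible event,
\begin{equation}\label{claim}
\mathcal R\ge-C\eta,\qquad |x'^t(\av Y_{n-j}-\Yb)|\le C\eta\quad(1\le j\le J).
\end{equation}
In case {\bf(i)} we have $\mathcal R\ge0$ and $N/\chi_n^2\gg v^2$, so \eqref{m2} applies at every point of the net.

In cases {\bf(ii)} and {\bf(iii)}, the event $\sum_{\ii_n}|F_k|^2>2^{-J}\eta^2N$ is negligible for $m$ large. In case {\bf(ii)} this is Lemma \ref{window}(a). In case {\bf(iii)} the process is bounded, so $F_k$ is uniformly small outside the first $p+m$ generations. Since $\xx_k=W_k+F_k$, \eqref{claim} then follows from Lemma \ref{window}(b).

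Combining \eqref{markov}, \eqref{key} and \eqref{claim}, we obtain
\[
\limsup_n v^{-2}\log\pp(\hat x_n\in\mathcal B)\le-\min\Big(cK,\ (1-2^{-J})\inf_{\mathcal B}I-C\eta\Big).
\]
Let $\eta\to0$, then $J,K\to\infty$, and shrink $\mathcal B$. This proves the upper bound with rate function $I$.

If we only know that $\phi\le2$, we drop $\mathcal R$ and the first sum in \eqref{key}. The same argument gives the upper bound with the function $x\mapsto I_*(x_*)$, at every scale. This is the upper bound for the slopes.\qed

\subsection{Proof of Theorem \ref{mdp}: the lower bounds}
We describe a change of measure which will also produce the counterexamples. Fix a matrix $x$. For each $n$ take a deterministic set $\JJ\subset\ii_n$ and deterministic vectors $h_k\in\rr^2$, with $h_k=0$ off $\JJ$. We allow $\JJ\ne\emptyset$ only when the noise is i.i.d.\ with a positive density. In that case $\mathrm{Ent}(h)$ denotes the relative entropy of the law of $V_k+h$ with respect to that of $V_k$. Put
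\[
\ii_n^\circ=\{k\in\ii_n\setminus\JJ:\ |Y_k|\le t^{-1/2}\},\qquad S^\circ=\sum_{k\in\ii_n^\circ}Y_kY_k^t,\qquad\lambda_k=t\Gamma^{-1}x^tY_k\mathbf 1_{\{k\in\ii_n^\circ\}}.
\]
Define $\tp=\tp_n$ as follows. The law of the initial states is unchanged. For $k\in\JJ$, the conditional law of $V_k$ is shifted by $h_k$. For $k\notin\JJ$, it is given the density $\exp(\lambda_k^tV_k-\psi_k(\lambda_k))$.

Let $D$ solve \eqref{lin} with zero initial data and noise $(h_k)$. Then $Y_k=Y_k'+D_k$, where $Y'$ follows the model with noise $V_k'=V_k-h_k$.

\begin{lem}\label{tilt}\
\begin{enumerate}
\item[(a)] We have $\te\av{|Y'|^2}_r\le C$ for $r<n$, and $\te\|\av{Y'Y'^t}_{n-j}-L\|\to0$ for each $j\ge1$. If $R_n\to\infty$, then $\te\sum_{\ii_n}|Y'_k|^2\mathbf 1_{\{|Y'_k|>R_n\}}=o(N)$.
\item[(b)] Suppose that, in $L^1(\tp)$,
\[
\frac SN\to L_1,\qquad\frac{S^\circ}N\to L_2,\qquad\frac1{tN}\sum_{\JJ}Y_kh_k^t\to H,
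\]
with deterministic limits and $L_1$ invertible. Suppose also that $\sum_\JJ\mathrm{Ent}(h_k)\le(\mathfrak h+o(1))v^2$. Then, for every neighborhood $O$ of $L_1^{-1}(L_2x+H)$,
\[
\liminf_nv^{-2}\log\pp(\hat x_n\in O)\ge-\mathfrak h-\tfrac12\Tr(\Gamma^{-1}x^tL_2x).
\]
\end{enumerate}
The same statements hold along subsequences.
\end{lem}

\begin{proof}
We have $|\lambda_k|\le C\sqrt t$. By \eqref{psi}, under $\tp$, $V_k'$ has conditional mean $\Gamma\lambda_k+O(|\lambda_k|^2)$, conditional second moment $\Gamma+O(\sqrt t)$, and bounded conditional fourth moment. The first bound of (a) follows from \eqref{mink}.

Expanding the recursion gives
\[
\av{Y'Y'^t}_{r+1}-L=\mathbf T\big(\av{Y'Y'^t}_r-L\big)+\Delta_r.
\]
The upper left entry of $\Delta_r$ is zero. The others are linear combinations of averages over $k\in\g_r$ of $\vep'_{2k+i}Y'_k$ and $\vep_{2k+i}'^2-\sigma^2$. Splitting these into conditional means and martingale differences, we get $\te\|\Delta_r\|\le C(\sqrt t+2^{-r/2})$. The powers of $\mathbf T$ decay geometrically on such matrices, and the second claim follows.

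For the third claim, decompose the primed process as $W'+F'$. The $W'_k$ have fourth moments at most $C_m$, and $\te\sum|F'_k|^2\le C\delta_mN+C_m$. Use
\[
|y+z|^2\mathbf 1_{\{|y+z|>R\}}\le4|y|^2\mathbf 1_{\{|y|>R/2\}}+4|z|^2\mathbf 1_{\{|z|>R/2\}},
\]
and let $n$, then $m$, tend to infinity.

For (b), write
\[
M=\sum_\JJ Y_kh_k^t+tS^\circ x+O(t^{3/2}\Tr S)+\widetilde M,
\]
where $\widetilde M$ is a $\tp$-martingale with $L^2$ norm $O(\sqrt N)=o(tN)$. By \eqref{normal}, $\tp(\hat x_n\in O)\to1$. By the chain rule and \eqref{psi}, the relative entropy of $\tp$ with respect to $\pp$ is
\begin{align*}
\mathcal H&=\sum_\JJ\mathrm{Ent}(h_k)+\te\sum_k\big(\lambda_k^t\nabla\psi_k(\lambda_k)-\psi_k(\lambda_k)\big)\\
&\le v^2\big(\mathfrak h+\tfrac12\Tr(\Gamma^{-1}x^tL_2x)+o(1)\big).
\end{align*}
We conclude by the classical entropy inequality $\log\pp(\Omega)\ge-(\mathcal H+\log2)/\tp(\Omega)$, valid for every event $\Omega$.
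\end{proof}

Take $\JJ=\emptyset$. Part (a) shows that part (b) applies with $L_1=L_2=L$, $H=0$ and $\mathfrak h=0$. This is the lower bound with rate function $I$. Since $I_*(x_*)$ is the minimum of $I(x)$ over the first row of $x$, the lower bound for the slopes follows. Theorem \ref{mdp} is proved.\qed

\subsection{Proof of Theorem \ref{sharp}}
Suppose $\kappa>1/\sqrt2$. Let $\EE_\kappa\subset\EE$ be the real spectral subspace of $A|_\EE$ for the roots of modulus $\kappa$. Negative powers of $A$ are taken on $\EE_\kappa$. For $u\in\EE_\kappa$ put
\[
L(u)=\begin{pmatrix}0&0\\0&\Lambda_0\end{pmatrix}+\sum_{j\ge1}2^{-j}(\Yb+A^{-j}u)(\Yb+A^{-j}u)^t
\]
and $I_u(x)=\frac12\Tr(\Gamma^{-1}x^tL(u)x)$. The series converges because $2\kappa^2>1$, and $L(u)$ is positive definite.

\begin{lem}\label{shift}
Let the noise be Gaussian. Suppose that, along a subsequence, $u_n\to u$ in $\EE_\kappa$ and $|A^{-n}u_n|\le(\delta+o(1))v$. Then, along this subsequence, for every $x$ and every neighborhood $O$ of $x$,
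\[
\liminf v^{-2}\log\pp(\hat x_n\in O)\ge-I_u(x)-C\delta^2,
\]
where $C$ depends only on the model.
\end{lem}

\begin{proof}
Take $\JJ=\g_{p-1}\cup\dots\cup\g_{2p-2}$. Through $(h_k)_{k\in\JJ}$ we can prescribe the first coordinate of $D_k$ freely in generations $p,\dots,2p-1$. We do so in such a way that $D_k=A^{2p-1-n}u_n$ on $\g_{2p-1}$. Then $|h_k|\le C|A^{-n}u_n|$. Since $A=B$ on $\EE$, we get $D_k=A^{r-n}u_n$ on $\g_r$ for all $r\ge2p-1$.

By Lemma \ref{tilt}(a) and dominated convergence over the generations, $S/N$ and $S^\circ/N$ both tend to $L(u)$. Moreover $\te\sum_\JJ|Y_k||h_k|=O(v^2)=o(tN)$, and $\mathrm{Ent}(h)=|h|_\Gamma^2/2$. Lemma \ref{tilt}(b) applies with $H=0$ and $\mathfrak h=C\delta^2$.
\end{proof}

{\bf Proof of (i).} Sufficiency is Theorem \ref{mdp}. Conversely, suppose that $\kappa>1/\sqrt2$ and $v_n\kappa^nn^{\nu-1}\ge c$ along a subsequence. The operator norm of $A^n$ on $\EE_\kappa$ is at least $c\kappa^nn^{\nu-1}$. So there are unit vectors $f_n\in\EE_\kappa$ with $|A^{-n}f_n|\le Cv$, and we may assume that $f_n\to f$.

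The vector $\bar f=\sum_{j\ge1}(2A)^{-j}f=(2A-\mathrm{Id})^{-1}f$ of $\EE_\kappa$ is not zero. Choose $x_*$ with $x_*^t\bar f\ne0$, and then the first row of $x$ so that $x^t\Yb=-x_*^t\bar f$. As $\delta\to0$,
\[
I_{\delta f}(x)=I(x)-\delta|x_*^t\bar f|_\Gamma^2+O(\delta^2).
\]
Apply Lemma \ref{shift} with $u_n=\delta f_n$ and $\delta>0$ small. It gives a lower bound strictly greater than $-I(x)$, the same for all neighborhoods of $x$. So the upper bound of the MDP fails on a small closed ball around $x$.

\medskip
{\bf Proof of (ii).} Let the $\vep_k$ be independent, with law
\[
\pi\,\mathcal N(0,\phi)+(1-\pi)\,\mathcal N\Big(0,\frac1{2(1-\pi)}\Big),\qquad\pi=\frac1{2\phi}.
\]
Then {\bf(N)} holds with $\Gamma=\mathrm{Id}$ and the given $\phi$. The density lies between $ce^{-y^2/(2\phi)}$ and $C$, whence
\begin{equation}\label{ent}
\mathrm{Ent}(h)\le C+|h|^2/(2\phi).
\end{equation}
Here $t=n^{-1/2}$. Let $x_*$ have a single nonzero entry, equal to $\pm1$ and placed in its first row. If $p=1$, place it at a nonzero one of $a_1,b_1$ and give it the same sign. Choose the first row of $x$ so that $x^t\Yb=0$.

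Let $A_0',A_1'$ be the companion matrices of the parameter $\theta+\phi tx$, and let $\alpha'$ be the corresponding value of $\alpha$. Then $2\alpha'^2\ge1+ct$. This holds by continuity if $\alpha>1/\sqrt2$, and by the choice of sign otherwise. Let $m=[n/2]$. The vectors $A_0'^ie_1$, $i<p$, form a basis, uniformly in $n$. Therefore
\[
s_n:=\sum_{|w|\le m}|A'_we_1|^2\ge c\sum_{|w|=m-p+1}\|A'_w\|^2\ge c(2\alpha'^2)^{m-p+1}\ge ce^{c\sqrt n}.
\]

Fix $k_0\in\g_{n-2-m}$ and $\delta>0$. Let $\JJ$ consist of $k_0$ and of the individuals $(2k_0)w$ with $|w|\le m$. Thus $|\JJ|=2^{m+1}=o(v^2)$. Put
\[
h_{k_0}=(\sqrt{\delta N/s_n},0)^t,\qquad h_k=\phi t\,x^tD_k\quad(k\in\JJ,\ k\ne k_0).
\]
Then $|h_{k_0}|=o(v)$. On $\ii_n$, $D$ is supported in $\JJ$, with $D_{(2k_0)w}=\sqrt{\delta N/s_n}\,A'_we_1$. Along a subsequence, $N^{-1}\sum_{\ii_n}D_kD_k^t\to\delta\Pi$, where $\Tr\Pi=1$ and $\Pi$ does not depend on $\delta$. Each coordinate of $D_k$ is the first coordinate of $D$ at $k$ or at one of its $p-1$ nearest ancestors. Hence $\varpi:=\Tr(x^t\Pi x)\ge2^{-p}$.

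Since $|\JJ|=o(N)$, Lemma \ref{tilt}(a) gives $\te\sum_\JJ|Y'_k|^2=o(N)$. With \eqref{ent}, we see that Lemma \ref{tilt}(b) applies with
\[
L_1=L+\delta\Pi,\qquad L_2=L,\qquad H=\phi\delta\Pi x,\qquad\mathfrak h=\phi\delta\varpi/2 .
\]
So every neighborhood of
\[
x^\delta=(L+\delta\Pi)^{-1}(L+\phi\delta\Pi)x=x+(\phi-1)\delta L^{-1}\Pi x+O(\delta^2)
\]
is reached at a cost at most $I(x)+\phi\delta\varpi/2$. On the other hand, since $x^t\Yb=0$, both $I(x^\delta)$ and $I_*(x_*^\delta)$ equal $I(x)+(\phi-1)\delta\varpi+O(\delta^2)$. As $\phi-1>\phi/2$, both upper bounds fail for $\delta$ small.

\medskip
{\bf Proof of (iii).} There is a sequence $y\to\infty$ along which $\pp(y\le|V_k|<2y)=e^{-\eta y^2}$ with $\eta\to0$. Note that $\eta y^2\to\infty$. Choose $n$ so that $N\asymp y^2/\sqrt\eta$, and put $v_n=y^2/\sqrt N$. Then $v^2\asymp\sqrt\eta\,y^2\to\infty$ and $t=y^2/N\to0$. After extracting a subsequence, these values extend to a scale.

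By \eqref{mink} there is $l\in\g_{n-2}$ with $\ee|Y_l|^2\le C$. For one of its daughters $k$, the event
\[
\{y\le|V_l|<2y,\quad|\vep_k|\ge y/2,\quad y\le|V_k|<2y\}
\]
has probability at least $\frac12e^{-2\eta y^2}=e^{-o(v^2)}$. Condition on this event, which does not affect the other noise variables. Then $\Tr S$ and $\|M-Y_kV_k^t\|^2$ have expectation $O(N)$, and $X_k-\vep_k$ is bounded in $L^2$. So, with conditional probability at least $1/2$,
\[
\Tr S\le CN\qquad\text{and}\qquad\|M\|\ge y^2/4-C\sqrt N\ge y^2/8 .
\]
By \eqref{normal}, this forces $\|\hat x_n\|\ge c$.\qed

\subsection{Proof of Theorem \ref{beyond}}
Here $\EE_\kappa=\rr$. For $J\le\infty$ let
\[
\varsigma_J=\Big(\sum_{j=1}^J(2a)^{-j}\Big)^2\Big/\sum_{j=1}^J(2a^2)^{-j},\qquad\text{so that}\qquad\varsigma_\infty=\frac{2a^2-1}{(2a-1)^2}<1.
\]
Minimizing a quadratic polynomial in $u$ gives
\begin{equation}\label{min}
\inf_{u\in\rr}\sum_{j=1}^J2^{-j}|x^t\Yb+a^{-j}ux_*^t|_\Gamma^2\ge(1-2^{-J})|x^t\Yb|_\Gamma^2-\varsigma_J\Psi(x),
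\end{equation}
with equality if $x_*\ne0$.

Lemma \ref{shift} applies with $u_n=u$ and $\delta=0$, for every $u$. By \eqref{min} with $J=\infty$, this gives the lower bound at every $x$ with $x_*\ne0$. A point $x$ with $x_*=0$ is a limit of such points along which $I^\sharp$ tends to $I^\sharp(x)$: take the second row small and, if the first row is nonzero, proportional to it. So the lower bound holds everywhere.

For the upper bound, note that $\av X_{r+1}-\Xi=a(\av X_r-\Xi)+\av\vep_{r+1}$. Put $u=a(\av X_{n-1}-\Xi)$. By Lemma \ref{basic}(a), the event
\[
|\av X_{n-j}-\Xi-a^{-j}u|\le\eta\qquad(1\le j\le J)
\]
is overwhelming. Insert this in \eqref{key}, where $\mathcal R\ge0$ and the first sum is at most $CK$. By \eqref{min},
\[
\LL(x')/v^2\ge(1-2^{-J})I(x')-\tfrac12\varsigma_J\Psi(x')-C\eta .
\]
The function $\Psi$ is upper semicontinuous and locally bounded. We conclude from \eqref{markov} as in Section \ref{up}.\qed

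\end{document}
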